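\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\sO}{\mathcal O}
\newcommand{\Lam}{\Lambda}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
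\numberwithin{equation}{section}

\begin{document}

\title[Rigid Canonical Torus Quotients]{A Computer-Free Classification of Rigid Canonical Torus Quotients in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Glei\ss ner and Kotonski that classifies the rigid three-dimensional torus quotients with isolated canonical singularities and $p_g=0$. The groups are obtained from one character identity, and the actions from a normal form over the Eisenstein integers. No computer is needed. We also show that their description of the universal covers holds up to diffeomorphism, but not always up to biholomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{torus quotient} is a complex space $X=T/G$, where $G$ is a finite group of biholomorphisms of a complex torus $T$ that contains no non-trivial translation. In dimension three, the groups that can act freely were listed by Uchida and Yoshihara \cite{UY}, and Demleitner and Glei\ss ner showed that none of the resulting manifolds is rigid \cite{DG}. Rigid examples appear once isolated canonical singularities are permitted. For geometric genus $p_g=1$, their groups were found by Oguiso and Sakurai \cite{OS}, and the quotients were classified in \cite{GK22}. For $p_g=0$, Bauer and Glei\ss ner treated a class of diagonal actions on products of elliptic curves \cite{BG21}, and Glei\ss ner and Kotonski solved the general problem \cite{GK25} (see also \cite{Kot}). Their proof uses MAGMA both to find the groups and to sort the actions.

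The purpose of this paper is to prove their theorem by a shorter argument that can be checked by hand. Throughout, we put
\[
\ze_d=e^{2\pi i/d},\quad \om=\ze_3,\quad R=\ZZ[\om],\quad E=\CC/R,\quad \theta=1+2\om=\sqrt{-3},\quad t=\theta/3,
\]
and we identify scalars with scalar matrices.

\begin{theorem}[cf. {\cite[Theorem 1.1]{GK25}}]\label{main}
Consider the quotients $X=T/G$ of three-dimensional complex tori by rigid, holomorphic, translation-free actions of finite groups with finite fixed locus, such that $X$ has canonical singularities and $p_g(X)=0$.
\begin{enumerate}
\item The groups that occur are $\ZZ_9$, $\ZZ_{14}$, $\ZZ_3^2$, $\ZZ_3^3$ and
\[\ZZ_9\rtimes\ZZ_3=\langle g,h\mid g^9=h^3=1,\ hgh^{-1}=g^4\rangle.\]
\item The quotients fall into $13$ biholomorphism classes, represented by the threefolds $Y_i$ of Table~\ref{tab}. Their singularities and fundamental groups are as listed.
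\item Homeomorphic quotients are diffeomorphic, and there are $11$ diffeomorphism classes. The two coincidences are given by
\[
Y_4\to Y_{4'},\ z\mapsto(-z_1,\overline{z_3},\overline{z_2}),\qquad
Y_{10}\to Y_{10'},\ z\mapsto(\overline{z_1},\overline{z_2},\overline{z_3}).
\]
\item Every $Y_i$ has a rigid crepant terminalization with numerically trivial canonical divisor, and a rigid resolution of singularities.
\item If $Y_i$ is not simply connected, its universal cover is not rigid, and is diffeomorphic to $Z=E^3/\langle\diag(\om,\om,\om^2)\rangle$ and to the rigid threefold $Z_2=E^3/\langle\om\rangle$. It is biholomorphic to $Z$ exactly for $i=3,4$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|l|l|}\hline
$i$&$\Lam$&action\\ \hline\hline
\multicolumn{3}{|l|}{$G=\ZZ_9$;\quad $8\times\frac13(1,1,1)$, $3\times\frac19(1,4,7)$;\quad $\pi_1=1$}\\ \hline
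1&$\ZZ[g]\cdot(1,1,1)$&$g=\diag(\ze_9,\ze_9^4,\ze_9^7)$\\ \hline\hline
\multicolumn{3}{|l|}{$G=\ZZ_{14}$;\quad $9\times\frac12(1,1,1)$, $3\times\frac17(1,2,4)$, $1\times\frac1{14}(1,9,11)$;\quad $\pi_1=1$}\\ \hline
2&$\ZZ[g]\cdot(1,1,1)$&$g=\diag(\ze_{14},\ze_{14}^9,\ze_{14}^{11})$\\ \hline\hline
\multicolumn{3}{|l|}{$G=\ZZ_3^2$, $h=\diag(1,\om^2,\om^2)$, $k=\diag(\om,\om,\om^2)$;\quad $9\times\frac13(1,1,2)$;\quad $\pi_1=\ZZ_3$}\\ \hline
3&$R^3$&$\tau(h)=(t,t,t)$\\
4&$R^3+\ZZ(t,t,0)$&$\tau(h)=\frac13(1,1,3t)$\\
$4'$&$R^3+\ZZ(t,0,t)$&$\tau(h)=\frac13(1,3t,2\om^2)$\\
5&$R^3+\ZZ(t,t,t)$&$\tau(h)=\frac13(1,1,2)$\\
6&$R^3+\ZZ(t,t,t)+\ZZ(t,-t,0)$&$\tau(h)=\frac13(1,1,2)$\\ \hline\hline
\multicolumn{3}{|l|}{$G=\ZZ_3^2$, $h=\diag(\om,\om,1)$;\quad $9\times\frac13(1,1,1)$, $9\times\frac13(1,1,2)$;\quad $\pi_1=1$}\\ \hline
7&$R^3$&$\tau(h)=(t,t,t)$,\quad $k=\diag(\om,\om,\om^2)$\\
8&$R^3+\ZZ(t,t,t)$&$\tau(h)=\frac13(1,1,1)$,\quad $k=\om$\\ \hline\hline
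\multicolumn{3}{|l|}{$G=\ZZ_3^3$, $h=\diag(1,\om^2,\om)$, $g=\diag(\om,1,1)$, $k=\om$;\quad $3\times\frac13(1,1,1)$, $9\times\frac13(1,1,2)$;\quad $\pi_1=1$}\\ \hline
9&$R^3$&$\tau(h)=(-t,-t,t)$,\quad $\tau(g)=(-t,0,-t)$\\
10&$R^3+\ZZ(t,t,0)$&$\tau(h)=\frac13(-\om^2,2,3t)$,\quad $\tau(g)=\frac13(-\om^2,2\om,0)$\\
$10'$&$R^3+\ZZ(t,t,0)$&$\tau(h)=\frac13(\om,\om^2,3t)$,\quad $\tau(g)=\frac13(\om^2,\om^2,0)$\\ \hline\hline
\multicolumn{3}{|l|}{$G=\ZZ_9\rtimes\ZZ_3$, $h=\diag(\om,1,\om^2)$, $gz=(z_2,z_3,\om z_1)$;\quad $2\times\frac13(1,1,1)$, $3\times\frac19(1,4,7)$;\quad $\pi_1=1$}\\ \hline
11&$R^3$&$\tau(h)=(t,t,t)$\\ \hline
\end{tabular}
\medskip
\caption{The quotients $Y_i$. A generator $u$ acts on $\CC^3/\Lam$ by $z\mapsto uz+\tau(u)$, where $\tau(u)=0$ unless it is listed.}\label{tab}
\end{table}

\begin{remark}
References to \cite{GK25} are to the arXiv version, whose numbering of the $Y_i$ we keep. There, $Z$ is stated to be the universal cover of every non-simply connected quotient. By (5), this is correct for the underlying smooth orbifolds, but it fails in the holomorphic sense for $Y_{4'},Y_5,Y_6$.

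We have also corrected three misprints. The relation $g^3=1$ is replaced by $g^9=1$. The lattice in row~1 is described differently, since the primitive ninth roots of unity are linearly dependent. In row~8 we take $k=\om$, as in \cite[Section 4.2]{GK25}; for $k=\diag(\om,\om,\om^2)$ the generators do not commute, because $(k-1)\tau(h)\equiv(-t,-t,t)\notin\Lam$.
\end{remark}

Our proof differs from that of \cite{GK25} in its two main steps.

To find the groups, Glei\ss ner and Kotonski prove that all stabilizers are cyclic and apply Morrison's classification of cyclic canonical singularities and the orbifold Riemann--Roch formula. This leaves $15$ baskets, which they examine with Sylow theory and machine searches. We use instead the identity $|G|=\sum_g\det(1-g)$, which is the elementary counterpart of their Riemann--Roch formula. The new observation is that any two elements with eigenvalues $\ze_d,\ze_d,\ze_d^{-1}$ commute, for $d=3$ and for $d=4$. It bounds the right-hand side, and no search is required.

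To find the actions, they enumerate lattices and cocycles and compute orbits of normalizers. We choose coordinates adapted to the translation part rather than to the lattice. The translation part of a subgroup $\ZZ_3^2$ then becomes the same in all cases, and the only remaining datum is a subspace of $\FF_3^3$ containing $(1,1,1)$. This one normal form serves all the non-cyclic groups.

Several ingredients come from earlier work, and we reprove them in the form we need. The reduction to affine conjugacy, the choice of origin and the inclusion $\theta P\subset\Lam$ in Lemma~\ref{normal} are from \cite{GK22,GK25}. Counting the fixed points of a central element and the use of Armstrong's theorem are from \cite{GK25}, and conjugating one coordinate is a device of \cite{BG21}. Favale \cite{Fav} uses the holomorphic Lefschetz formula for a count related to our identity. The toric argument follows the strategy of \cite{BG20} and \cite[Section~6]{GK25}, but treats all singularities and all divisors at once.

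Section~\ref{sec:prelim} translates the hypotheses into linear algebra. The groups are determined in Section~\ref{sec:groups} and the quotients in Section~\ref{sec:quot}. Sections~\ref{sec:pi1} and~\ref{sec:res} deal with universal covers and resolutions, and Section~\ref{sec:proof} assembles the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}

Let $V=\CC^3$ and $T=V/\Lam$. As the action is translation-free, we identify $G$ with its group of linear parts in $\GL(V)$ and write the action as
\[\Phi(g)(z)=gz+\tau(g).\]
The lifts of the $\Phi(g)$ to $V$ form a crystallographic group $\Gamma$ with translation lattice $\Lam$, and $X=V/\Gamma$. Fix a $G$-invariant Hermitian form, and let $p_g$ be the orthogonal projection onto $\ker(g-1)$. Its kernel is $(g-1)V$, so
\begin{equation}\label{fix}
\Phi(g)\text{ has a fixed point}\iff p_g\tau(g)\in p_g\Lam .
\end{equation}

\begin{definition}
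An element $g\in G$ is \emph{elliptic} if $1$ is not an eigenvalue of $g$. The action is \emph{good} if its fixed locus is finite.
\end{definition}

An elliptic element has exactly $|\det(1-g)|^2$ fixed points. For any other element, the fixed locus is empty or of positive dimension. Hence the action is good if and only if every non-elliptic $g\ne1$ acts freely. In the rest of this section, all actions are good.

\begin{prop}[cf. {\cite[Proposition 3.6]{GK22}}]\label{affine}
Two quotients $V/\Gamma$ and $V/\Gamma'$ are biholomorphic (homeomorphic) if and only if $\Gamma$ and $\Gamma'$ are conjugate by a complex (real) affine map. In particular, homeomorphic quotients are diffeomorphic.
\end{prop}

\begin{proof}
The singular points are those with non-trivial local fundamental group. The universal cover of the smooth locus is the complement of a discrete set in $V$, with deck group $\Gamma$. So a homeomorphism yields an isomorphism $\Gamma\to\Gamma'$. By Bieberbach's theorem \cite[Chapter~I]{Cha}, every isomorphism of crystallographic groups is conjugation by a real affine map; in particular it sends $\Lam$ to $\Lam'$. The lift of a biholomorphism extends to $V$ by Hartogs' theorem and descends to the tori, so it is complex affine. The converse is clear.
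\end{proof}

A compact complex space $Y$ is \emph{rigid} if in every deformation all nearby fibres are isomorphic to $Y$. This holds if $\Ext^1(\Omega^1_Y,\sO_Y)=0$. For a threefold with isolated quotient singularities, the latter group equals $H^1(Y,\Theta_Y)$ by Schlessinger's theorem \cite{Sch}. An action is called rigid if it satisfies the equivalent conditions below.

\begin{prop}[cf. {\cite[Section 2]{DG}}]\label{rigid}
$X$ is rigid $\iff H^1(X,\Theta_X)=0\iff(V\otimes V)^G=0$.
\end{prop}

\begin{proof}
We have $H^1(X,\Theta_X)=H^1(T,\Theta_T)^G=\Hom_G(\overline V,V)\simeq(V\otimes V)^G$. If this space is zero, $X$ is rigid. Otherwise, let $\varphi\ne0$ be an equivariant antilinear endomorphism of $V$. For small $s\in\CC$, conjugation by $1+s\varphi$ turns $z\mapsto gz+a$ into $z\mapsto gz+a+s\varphi(a)$, and so defines a deformation $V/\Gamma_s$ of $X$. If $V/\Gamma_s\simeq X$, then $A(1+s\varphi)$ lies in the countable group $\Aut(\Lam)$ for some $A\in\GL(V)$. The linear and antilinear parts of this map determine $s$. Thus only countably many fibres are isomorphic to $X$.
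\end{proof}

Finally, $p_g(X)=0$ if and only if $G\not\subset\SL(V)$. An element with eigenvalues $\ze_d^{a},\ze_d^{b},\ze_d^{c}$, where $0<a,b,c<d$, has \emph{type} $\frac1d(a,b,c)$, and so does the group it generates. By the Reid--Tai criterion \cite[(4.11)]{Rei}, $X$ is canonical if and only if $a+b+c\ge d$ for every elliptic element.

\section{Classification of the Groups}\label{sec:groups}

In this section, the action satisfies the hypotheses of Theorem~\ref{main}. With $x,y,z$ running through the cube roots of unity, put
\[
G_1=\{\diag(x,y,xy)\},\qquad G_2=\{\diag(x,x,y)\},\qquad G_3=\{\diag(x,y,z)\},
\]
and let $G_4$ be the matrix group in row 11 of Table~\ref{tab}. We shall prove:

\begin{theorem}\label{groups}
In a suitable basis, $G$ is cyclic of type $\frac19(1,4,7)$ or $\frac1{14}(1,9,11)$, or one of $G_1,\dots,G_4$.
\end{theorem}

\begin{lemma}\label{types}
The group generated by an elliptic element has one of the following types. The second row gives the sum of $\det(1-g)$ over its generators $g$.
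\[
\renewcommand{\arraystretch}{1.3}\setlength{\arraycolsep}{3pt}
\begin{array}{c|c|c|c|c|c|c|c}
\frac12(1,1,1)&\frac13(1,1,1)&\frac13(1,1,2)&\frac14(1,1,3)&\frac16(1,1,5)&\frac17(1,2,4)&\frac19(1,4,7)&\frac1{14}(1,9,11)\\ \hline
8&0&9&4&1&0&9&6
\end{array}
\]
\end{lemma}

\begin{proof}
Let $g$ be elliptic of order $d$. Its non-trivial powers have fixed points, so they are elliptic. Thus all eigenvalues of $g$ are primitive $d$-th roots of unity. Together with their conjugates, they are the six roots of the characteristic polynomial of $g$ on $\Lam$, which is therefore a power of the $d$-th cyclotomic polynomial. Hence $d\in\{2,3,4,6,7,9,14,18\}$.

For $d\le6$ the group has type $\frac1d(1,1,1)$ or $\frac1d(1,1,d-1)$, and the former is not canonical for $d=4,6$. For $d=7,9$ the exponents contain one member of each pair $\pm a$ of units modulo $d$, which leaves eight triples. Six of them belong to the generators of the non-canonical group $\frac17(1,2,3)$, respectively $\frac19(1,2,4)$, and the other two give the listed type. For $d=14,18$ we have $\langle g\rangle=\langle-1,g^2\rangle$. This has type $\frac1{14}(1,9,11)$ if $d=14$, and contains the excluded element $-\om$ if $d=18$.

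If $\det g=1$, then $\det(1-g^{-1})=-\det(1-g)$, and the sum is $0$. For $\frac1d(1,1,d-1)$ with $d=3,4,6$, it is $|1-\ze_d|^2(2-\ze_d-\ze_d^{-1})=9,4,1$. For $d=9$, the characteristic polynomials on $V$ are $x^3-\om^{\pm1}$, which gives $3(2-\om-\om^2)=9$. For $d=14$, each generator is $-u$ with $u$ similar to $u^2$, and $\det(1+u)=\det(1-u^2)/\det(1-u)=1$.
\end{proof}

Let $n_d$ be the number of subgroups of order $d$ that are generated by an elliptic element and are not contained in $\SL(V)$.

\begin{lemma}\label{order}
$|G|=8n_2+9n_3+4n_4+n_6+9n_9+6n_{14}$.
\end{lemma}

\begin{proof}
Rigidity gives $V^G=(\wedge^2V)^G=0$, and $p_g=0$ gives $(\wedge^3V)^G=0$. Hence
\[
\frac1{|G|}\sum_{g\in G}\det(1-g)=\sum_{i=0}^3(-1)^i\dim(\wedge^iV)^G=1 .
\]
Only elliptic elements contribute to the left-hand side.
\end{proof}

\begin{lemma}\label{minus}
If $-1\in G$, every non-elliptic $g\neq1$ has eigenvalues $1,-1,\lambda$ with $\lambda^4=1$.
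\end{lemma}

\begin{proof}
The only elliptic element with eigenvalue $-1$ is $-1$. So $-g$ is not elliptic, and $g$ has eigenvalues $1,-1,\lambda$. Applying this to $g^2$, if $g^2\ne1$, gives $\lambda^2=-1$.
\end{proof}

For $d=3,4$, let $A_d$ be the set of elements of $G$ with eigenvalues $\ze_d,\ze_d,\ze_d^{-1}$. It is stable under conjugation and has $n_d$ elements. The next lemma is the key step.

\begin{lemma}\label{commute}
The elements of $A_d$ commute. Hence they are simultaneously diagonalizable, and $n_d\le3$.
\end{lemma}

\begin{proof}
Let $g,h\in A_d$. Their $\ze_d$-eigenspaces are planes, so they contain a common line $L$. Both elements have determinant $1$ on $W=L^\perp$, and $u=g^{-1}h$ is the identity on $L$. If $u$ is a scalar on $W$, it commutes with $g$, and we are done. For $d=4$ this is the case by Lemma~\ref{minus}, because $g^2=-1$.

Let $d=3$, suppose that $u|_W$ is not a scalar, and put $u'=gug^{-1}$. Lifts of $u$ and $u'$ to $\Gamma$ act on $V/W$ by translations, so their commutator $\gamma$ maps $W$ to itself. Its linear part $[u,u']$ is the identity on $L$ and has determinant $1$ on $W$. If $[u,u']\neq1$, then it has no eigenvalue $1$ on $W$, and $\gamma$ has a fixed point in $W$. This is impossible, since $[u,u']$ is not elliptic. So $u$ and $u'$ commute and have the same two eigenlines in $W$. Thus $g$ permutes these two lines. Having order $3$, it preserves each of them, and therefore commutes with $u$.
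\end{proof}

\begin{prop}\label{even}
If $-1\in G$, then $G$ is cyclic of type $\frac1{14}(1,9,11)$.
\end{prop}

\begin{proof}
We have $n_2=1$, and $n_9=0$ because $-\om\notin G$. Suppose that $g\in A_3$. For a second element $h\in A_3$, the eigenvalues of $g^{-1}h$ would be $1,\om,\om^2$, contrary to Lemma~\ref{minus}. So $g$ is central, and $G$ fixes the unique fixed point of $-g$. Then all non-trivial elements are elliptic, so $G$ acts faithfully on the one-dimensional eigenspace of $g$ and is cyclic. Lemma~\ref{types} gives $|G|=6$, contrary to Lemma~\ref{order}. Therefore $n_3=n_6=0$ and
\[|G|=8+4n_4+6n_{14}.\]

Assume $n_{14}>0$. An element of order $7$ centralizes $A_4$, since $n_4\le3$. By Lemmas~\ref{types} and~\ref{minus} there is no element of order $28$, so $n_4=0$. Counting $\pm1$ and the elements of order $7$ and $14$ gives $8+6n_{14}\ge2+12n_{14}$. Thus $n_{14}=1$ and $|G|=14$.

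Assume $n_{14}=0$. Then all orders divide $4$, so $|G|\le20$ is a power of $2$, and $|G|\le16$. Every $g\ne\pm1$ has two opposite eigenvalues, so $|\tr g|=1$. Hence
\[|G|\cdot\dim(V\otimes V)^G=\sum_{g\in G}(\tr g)^2\ge18-14>0,\]
contrary to rigidity.
\end{proof}

\begin{prop}\label{odd}
If $-1\notin G$, then $G$ is a $3$-group of order $9(n_3+n_9)$.
\end{prop}

\begin{proof}
There are no elliptic elements of even order, so Lemma~\ref{order} gives the order. If $\om\in G$ and $u\in G$ has prime order $p\ne3$, then $\om u$ is elliptic of order $3p$, which is impossible.

If $\om\notin G$, then $n_9=0$. Moreover $n_3\le2$, since the product of three distinct elements of $A_3$ is $\om$. It remains to exclude $|G|=18$. In this case $G$ is generated by
\[A_3=\{\diag(\om,\om^2,\om),\ \diag(\om,\om,\om^2)\}\]
and an involution $s$. If $s$ commuted with an element of $A_3$, it would fix one of its $27$ fixed points and be elliptic. So $s$ interchanges the two elements, and $se_2\in\CC e_3$. Then $e_2\otimes se_2+se_2\otimes e_2$ is invariant, contrary to rigidity.
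\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
By the two propositions, we may assume that $G$ is a $3$-group of order $9(n_3+n_9)$. Let $D\le G$ be abelian. If $D$ contains an element $g$ of order $9$, then $\Lam\otimes\QQ$ is a line over $\QQ[g]\simeq\QQ(\ze_9)$. So $g$ is elliptic, and $D$ consists of roots of unity of this field, whence $D=\langle g\rangle$. Otherwise $D\le G_3$ in a suitable basis.

Suppose that $G$ is abelian. It only remains to consider the subgroups of index $3$ in $G_3$. Up to a permutation of the coordinates, they are defined by one of the equations
\[x=1,\qquad xy=1,\qquad xyz=1,\qquad z=xy,\qquad x=y.\]
The first two are not rigid, the third lies in $\SL(V)$, and the last two are $G_1$ and $G_2$.

Suppose that $G$ is not abelian. Then $V$ is irreducible. Representations of $3$-groups are monomial, so $G$ has an abelian subgroup $D$ of index $3$. Thus $|G|=27$, or $D=G_3$ and $|G|=81$.

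In the latter case $n_3=3$ and $n_9=6$. An element of order $9$ has $3$ fixed points. So among the $27$ fixed points of the central element $\om$, those fixed by an element of order $9$ form a non-empty $G$-stable set of at most $18$ points. If $u$ fixes one of the other points, then $u^3=1$, so some $\om^ju$ has the eigenvalue $1$ and must be trivial. The orbit of such a point therefore has length $27$, a contradiction.

Hence $|G|=27$. The centre $\langle\om\rangle$ already contributes $27$ to $\sum|\tr g|^2=27$, so all other traces vanish. Thus $n_3=0$ and $n_9=3$, and $G$ is the non-abelian group $\ZZ_9\rtimes\ZZ_3=\langle g,h\rangle$ of exponent $9$. Inverting $g$ if necessary, we have $g^3=\om$ and $hg=\om gh$. Let $e_3$ be an $\om^2$-eigenvector of $h$. In the basis $g^2e_3,ge_3,e_3$ we get $G=G_4$.
\end{proof}

\section{Classification of the Quotients}\label{sec:quot}

We now classify the good actions of the groups in Theorem~\ref{groups} up to affine conjugacy, using Proposition~\ref{affine} throughout. The rings $R$, $\ZZ[\ze_9]$ and $\ZZ[\ze_{14}]=\ZZ[\ze_7]$ are principal ideal domains \cite[Theorem~11.1]{Was}.

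\begin{prop}\label{cyclic}
The two cyclic groups give exactly the quotients $Y_1$ and $Y_2$.
\end{prop}

\begin{proof}
Take a fixed point of the generator $g$ as origin. The lattice is torsion-free of rank one over $\ZZ[g]$, so $\Lam=\ZZ[g]v$. In an eigenbasis of $g$, no coordinate of $v$ vanishes, and we rescale to get $v=(1,1,1)$. These actions are good, as all non-trivial elements are elliptic.
\end{proof}

The groups $G_2,G_3,G_4$ contain $\om$. The group $G_1$ does not, but the real linear map
\[\kappa(z)=(z_1,z_2,-\overline{z_3})\]
conjugates it to $G_0:=G_3\cap\SL(V)$, which does. Note that $G_0$ is also a subgroup of $G_3$ and of $G_4$.

\begin{notation}
Suppose that $\om\in G$. Then $\Lam$ is an $R$-module, and we always choose the origin so that $\tau(\om)=0$. Recall that $\om-1$ is a unit multiple of $\theta$, that $R/\theta R=\FF_3$, and that $\theta t=-1$. Since $\Phi(u)$ commutes with $\om$, we can define
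\[\beta(u):=\theta\tau(u)\in\Lam/\theta\Lam .\]
We have $\beta(uv)=\beta(u)+u\beta(v)$ and $\beta(u\om)=\beta(u)$. Moving the origin to another fixed point of $\om$ adds a coboundary $u\mapsto(u-1)\lambda$, $\lambda\in\Lam$, to $\beta$. By \eqref{fix},
\begin{equation}\label{free}
u\text{ acts freely}\iff p_u\beta(u)\notin\theta p_u\Lam .
\end{equation}
We write $[x]\in\FF_3^3$ for the reduction of $x\in R^3$ modulo $\theta$, and $\one=(1,1,1)$.
\end{notation}

Let $H=\langle\om,h\rangle$ be either $G_0$, with $h=\diag(1,\om^2,\om)$, or $G_2$, with $h=\diag(\om,\om,1)$. Let $V_j$ be the eigenspaces of $h$, in the order of the coordinates, and let $p_j$ be the projection onto $V_j$. Put $P_j=p_j\Lam$ and $P=\bigoplus P_j\supset\Lam$.

\begin{lemma}[Normal form]\label{normal}
Let $\Lam\subset V$ be an $\om$-stable lattice and $b\in\Lam$. There is a good action of $H$ on $V/\Lam$ with $\beta(h)=b$ if and only if
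\begin{equation}\label{cond}
\theta P\subset\Lam\qquad\text{and}\qquad p_jb\notin\theta P_j\ \text{ for all }j.
\end{equation}
In this case, there are bases of the $V_j$ in which
\[P=R^3,\qquad\beta(h)=\one,\qquad\Lam=\{x\in R^3\mid[x]\in C\}\]
for a subspace $C\subset\FF_3^3$ containing $\one$.
\end{lemma}

\begin{proof}
The non-trivial non-elliptic elements of $H$ are the $h_j^{\pm1}$, where $h_j\in h\langle\om\rangle$ has fixed space $V_j$. By \eqref{free}, the second condition says that they act freely. Since $1+h_j+h_j^2=3p_j$, the cube of $z\mapsto h_jz+b/\theta$ is the translation by $-\theta p_jb$. If \eqref{cond} holds, this vector lies in $\Lam$, and $(h-1)\Lam\subset\theta P\subset\Lam$. So we obtain a good action.

Conversely, let a good action be given. Then $3P_j\subset\Lam$, so $P_j$ is a free $R$-module of rank $\dim V_j$. For $H=G_2$, the identity $h-1=(\om-1)p_1$ gives $\theta P_1\subset\Lam$, and hence also $\theta P_2\subset\Lam$. For $H=G_0$, each $P_j$ has rank one, so $P_j=Rp_jb+\theta P_j$. As $\theta p_jb\in\Lam$, we get $\theta P_j=R\theta p_jb+3P_j\subset\Lam$.

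In an $R$-basis of $P_j$, some coordinate of $p_jb$ is prime to $\theta$. It is congruent to a unit modulo $3$, because the six units of $R$ represent all of $(R/3R)^*$. So $p_jb$ is congruent modulo $3P_j$ to a member of a basis, and hence also to the sum of the vectors of a basis. Since $3P\subset\theta\Lam$, these bases give $\beta(h)=\one$. Finally, put $C=\Lam/\theta P$.
\end{proof}

In rows 3--11 of Table~\ref{tab} we have $R^3\subset\Lam\subset tR^3$. These lattices are therefore $\om$-stable and satisfy $\theta P\subset R^3\subset\Lam$. They are also preserved by $\kappa$, since $\overline t=-t$.

\subsection{The Case $G=\ZZ_3^2$}

\begin{prop}\label{G1}
The group $G_1$ gives exactly five biholomorphism classes, namely $Y_3$, $Y_4$, $Y_{4'}$, $Y_5$, $Y_6$. Among them, only $Y_4$ and $Y_{4'}$ are homeomorphic.
\end{prop}

\begin{proof}
Conjugate by $\kappa$ and apply Lemma~\ref{normal}. This involves only a translation and a diagonal change of coordinates, and both remain holomorphic after conjugating back. So the quotient is determined by $C$. The plane $\FF_3^3/\langle\one\rangle$ has six subspaces. They are distinguished by the index $[P:\Lam]$ and the set $J=\{j\mid P_j\subset\Lam\}$:
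\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
C&\FF_3^3&\langle\one,e_3\rangle&\langle\one,e_2\rangle&\langle\one,e_1\rangle&\langle\one\rangle&\langle\one,e_1-e_2\rangle\\ \hline
{[P:\Lam]}&1&3&3&3&9&3\\
J&\{1,2,3\}&\{3\}&\{2\}&\{1\}&\emptyset&\emptyset\\
\text{row}&3&4&4'& &5&6
\end{array}
\]
After conjugation by $\kappa$, rows $3,4,4'$ have $b=-\one$, $(t,t,-1)$, $(t,-1,-2\om t)$, and rows $5,6$ have $b=(t,t,-2t)$. These vectors lie in $\Lam$ and satisfy \eqref{cond}, and the lattices have the stated invariants. Interchanging $z_1$ and $z_2$ normalizes $G_1$ and turns $J=\{1\}$ into $J=\{2\}$. So the five rows represent all classes.

A real linear map normalizing $G_1$ permutes the three axes, as these are the fixed spaces of the non-trivial non-elliptic elements. Hence $[P:\Lam]$ and $|J|$ are topological invariants. They separate all rows except $4$ and $4'$. A complex linear map normalizing $G_1$ preserves the third axis, which is the one-dimensional eigenspace of the only elliptic elements $k^{\pm1}$. So $Y_4$ and $Y_{4'}$ are not biholomorphic.

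The map $f(z)=(-z_1,\overline{z_3},\overline{z_2})$ sends the lattice of row $4$ to that of row $4'$, commutes with $k$, and conjugates $h$ to $h^{-1}$. With primes referring to row $4'$, the map $\Phi'(h)f\Phi(h)f^{-1}$ is the translation by
\[hf(\tau(h))+\tau'(h)=(0,(1-\om^2)t,\om^2)\in R^3.\]
So $f$ induces a diffeomorphism $Y_4\to Y_{4'}$.
\end{proof}

\begin{prop}\label{G2}
The group $G_2$ gives exactly two biholomorphism classes, $Y_7$ and $Y_8$. They are not homeomorphic.
\end{prop}

\begin{proof}
In the normal form, $C$ projects onto the first two coordinates. So either $C=\FF_3^3$, or $C$ is the graph of a linear form $\ell$ on $\FF_3^2$ with $\ell(1,1)=1$. The three such forms are permuted transitively by the integral matrices that fix $(1,1)$ and add a multiple of it to $(0,1)$. Hence the quotient is determined by $[P:\Lam]\in\{1,3\}$. This index is a topological invariant, since a real linear map normalizing $G_2$ preserves the fixed spaces $V_1$ and $V_2$.

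Row 8 satisfies \eqref{cond} with $b=(t,t,t)$ and has index $3$. Row 7 has index $1$. It is a good action, since its conjugate by $\kappa$ satisfies \eqref{cond} with $b=-\one$.
\end{proof}

\subsection{The Case $G=\ZZ_3^3$}

\begin{prop}\label{G3}
The group $G_3$ gives exactly three biholomorphism classes, $Y_9$, $Y_{10}$, $Y_{10'}$. Among them, only $Y_{10}$ and $Y_{10'}$ are homeomorphic.
\end{prop}

\begin{proof}
Put the action of $G_0$ in normal form, and let $r_j$ multiply the $j$-th coordinate by $\om$. Let $M$ be the matrix with rows $[\beta(r_j)]\in C$. As $G_3$ acts trivially on $P/\theta P$, the map $u\mapsto[\beta(u)]$ is a homomorphism that does not depend on the origin. Modulo scalars we have $r_{j+1}=r_jh$, with indices modulo $3$. So each row of $M$ arises from the previous one by adding $\one$. Thus every column contains exactly one zero, whose position determines the column.

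The non-elliptic elements outside $G_0$ are the $\om^{-1}r_j$, the $r_j$, and their inverses. By \eqref{free}, they act freely if and only if, for all $j$,
\begin{equation}\label{refl}
M_{jj}\ne0\qquad\text{and}\qquad(1-p_j)\beta(r_j)\notin\theta(1-p_j)\Lam .
\end{equation}
The second condition is automatic unless both off-diagonal entries of row $j$ vanish. The equation $M_{ji}=0$ means $p_i\beta(r_j)\in\theta P_i$, so the pattern of zeros depends only on the numbering of the axes. The three zeros are off the diagonal, and either they lie in different rows or two of them share a row. After renumbering the axes and normalizing again, $M$ is therefore one of
\[
M_1=\begin{pmatrix}1&0&-1\\-1&1&0\\0&-1&1\end{pmatrix},\qquad
M_2=\begin{pmatrix}1&1&0\\-1&-1&1\\0&0&-1\end{pmatrix}.
\]

\emph{The subcase $M=M_1$.} Since $h$ and $r_1$ commute, $(r_1-1)\one-(h-1)\beta(r_1)\in\theta\Lam$. Dividing by $\om-1$ and reducing modulo $\theta$ gives $(1,0,1)\in C$. As $C$ also contains $\one$ and $(1,0,-1)$, we get $\Lam=R^3$, and $\beta$ is determined by $M$. Conversely, $G_3$ acts trivially on $R^3/\theta R^3$, so this homomorphism $\beta$ defines an action, which is good by \eqref{refl}. It is row 9, written in the basis $e_1,e_2,-e_3$.

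\emph{The subcase $M=M_2$.} Here $e_3\in C$, and \eqref{refl} for $j=3$ rules out $C=\FF_3^3$. So $\Lam=\{x\in R^3\mid x_1\equiv x_2\bmod\theta\}$. The group $\theta P/\theta\Lam$ has the three elements $0$, $(\om-1)e_1$, $(\om-1)e_2$, and \eqref{refl} leaves the two possibilities
\[\beta(r_3)=(0,\om-1,-1)\qquad\text{and}\qquad\beta'(r_3)=(\om-1,0,-1).\]
Both classes are fixed by $G_3$, and $r_3$ acts trivially on $\Lam/\theta\Lam$. So in both cases $\Phi(r_3)$ has order $3$ and commutes with $\Phi(h)$, and we obtain a good action. Adding $\one$ gives $\beta(r_1)=(1,\omega,0)$ and $\beta'(r_1)=(\om,1,0)$. These are rows $10$ and $10'$, written in the bases
\[(-\om^2te_1,\,-te_2,\,-e_3)\qquad\text{and}\qquad(\om te_1,\,\om^2te_2,\,-e_3).\]

Suppose that a complex affine map with linear part $A$ conjugates the first action to the second. Then $A$ permutes the axes and respects the pattern of zeros of $M_2$. This pattern has no symmetry, so $A$ is diagonal, and $\beta'$ differs from $A\beta$ by a coboundary. From $AP=P$ and $[A\one]=\one$ we get $A\in G_3$. Since coboundaries vanish at $r_3$, it follows that $\beta'(r_3)=A\beta(r_3)=\beta(r_3)$, a contradiction.

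In the coordinates of Table~\ref{tab}, complex conjugation preserves the lattice of rows $10$ and $10'$ and inverts every element of $G_3$. Moreover,
\[h\overline{\tau(h)}+\tau'(h)=(0,\om^2,(1-\om)t)\qquad\text{and}\qquad g\overline{\tau(g)}+\tau'(g)=(0,\om^2,0)\]
lie in $R^3$. So it induces a diffeomorphism $Y_{10}\to Y_{10'}$. Finally, a real linear map normalizing $G_3$ permutes the axes, which are the fixed spaces of real dimension two. Hence $[P:\Lam]$ separates $Y_9$ from $Y_{10}$ topologically.
\end{proof}

\subsection{The Case $G=\ZZ_9\rtimes\ZZ_3$}

\begin{prop}\label{G4}
The group $G_4$ gives only the quotient $Y_{11}$.
\end{prop}

\begin{proof}
Let $g,h$ be as in row 11, and take a fixed point of $g$ as origin. Lemma~\ref{normal}, applied to $G_0=\langle g^3,h\rangle$, shows that $\theta P\subset\Lam$ and that $\beta(h)$ is represented by some $b\notin\theta P$. Since $g$ permutes the $P_j$ cyclically, we achieve $P=R^3$ by a scalar change of coordinates.

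Put $\pi=g-1$. In $\ZZ[g]\simeq\ZZ[\ze_9]$, the element $\pi^3$ is a unit multiple of $\theta$, and $P/\theta P\simeq\FF_3[\pi]/(\pi^3)$. As $h$ normalizes $\langle g\rangle$, the point $\tau(h)=\Phi(h)(0)$ is fixed by $g$. So $\pi b\in\theta\Lam$, that is, $b\in\pi^2\Lam$. If $\Lam\ne P$, then $\Lam\subset\pi P$ and $b\in\theta P$, a contradiction. Hence $\Lam=R^3$, and $\tau(h)$ is one of the two non-zero fixed points $\pm(t,t,t)$ of $g$. The map $z\mapsto-z$ interchanges them.

Conversely, row 11 gives a good action of $G_0$ by Lemma~\ref{normal}, and the relation $hg=g^4h$ holds on $E^3$ because $g$ fixes $(t,t,t)$. The elements outside $G_0$ have characteristic polynomial $x^3-\om^{\pm1}$ and are elliptic. So the action of $G_4$ is good.
\end{proof}

\section{Fundamental Groups and Covering Spaces}\label{sec:pi1}

\begin{prop}\label{cover}
The fundamental groups are as in Table~\ref{tab}, and Theorem~\ref{main}(5) holds.
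\end{prop}

\begin{proof}
By Armstrong's theorem \cite{Arm}, $\pi_1(V/\Gamma)$ is the quotient of $\Gamma$ by the subgroup generated by the elements with a fixed point. This subgroup contains all lifts of an elliptic element, and hence $\Lam$. So $\pi_1(X)$ is the quotient of $G$ by the subgroup generated by the elliptic elements. That subgroup is $\langle k\rangle$ for $G_1$, and the whole group in the other cases.

For $G_1$, the universal cover is therefore $T/\langle k\rangle$. It is not rigid, since $k$ fixes $e_1\otimes e_3$, whereas $Z_2$ is rigid (Proposition~\ref{rigid}). The lattice is free of rank $3$ over $\ZZ[k]\simeq R$, and a basis gives a real linear isomorphism $T\to E^3$ that conjugates $k$ to $\om$. So all five covers are diffeomorphic to $Z_2$. The cover of $Y_3$ is $Z$.

A complex linear map normalizing $\langle k\rangle$ preserves the eigenspaces $\CC^2$ and $\CC e_3$ of $k$. So if $T/\langle k\rangle$ is biholomorphic to $Z$, then $\Lam$ is the direct sum of its intersections with them, by Proposition~\ref{affine}. The converse holds because these intersections are free $R$-modules. The splitting means $3\in J$, which holds exactly in rows 3 and 4.
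\end{proof}

\section{Crepant Terminalizations and Resolutions}\label{sec:res}

\begin{prop}\label{resolution}
Let $Y$ be a compact threefold with $H^1(Y,\Theta_Y)=0$ whose singularities are of the types in Table~\ref{tab}. Then $Y$ has a rigid crepant terminalization and a rigid resolution.
\end{prop}

The singularity $\frac1d(a,b,c)$ is the toric variety $U$ given by $\cone(e_1,e_2,e_3)$ and the lattice $N=\ZZ^3+\ZZ\frac1d(a,b,c)$. We define a toric modification $\psi\colon W\to U$ by one of two subdivisions.

\smallskip
(A) For $d=2,3,9$, we take the star subdivision at one vector $v$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
U&\frac12(1,1,1)&\frac13(1,1,1)&\frac13(1,1,2)&\frac19(1,4,7)\\ \hline
v&\frac12(1,1,1)&\frac13(1,1,1)&\frac13(1,1,2)&\frac13(1,1,1)\\
\text{singularities of }W&\text{none}&\text{none}&1\times\frac12(1,1,1)&3\times\frac13(1,1,2)
\end{array}
\]
In the first three columns, every maximal cone is spanned by a basis of $N$, except for $\cone(e_1,e_2,v)$ in the third, where $e_3=\frac12(3v-e_1-e_2)$. The last column follows from $\frac19(1,4,7)=\frac13(v+e_2+2e_3)$ and cyclic symmetry.

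\smallskip
(B) For $d=7,14$, we use the fan of Roan and Yau \cite{RY}. The vectors $v_1=\frac17(1,2,4)$, $v_2=\frac17(4,1,2)$, $v_3=\frac17(2,4,1)$ satisfy
\begin{equation}\label{mid}
e_i+v_i=2v_{i+1}\qquad(i\bmod 3).
\end{equation}
The maximal cones are the seven cones $\cone(u_1,u_2,u_3)$ with $u_i\in\{e_i,v_i\}$, other than $\cone(e_1,e_2,e_3)$. Each has determinant $\pm\frac17$, so it is smooth for the lattice $N_7$ of $\frac17(1,2,4)$. For $d=14$, the lattice is $N_7+\ZZ\frac12(e_1+e_2+e_3)$, which equals $N_7+\ZZ\frac12(u_1+u_2+u_3)$ by \eqref{mid}. So in this case $W$ has seven singularities of type $\frac12(1,1,1)$.

\begin{lemma}\label{toric}
In all cases, $\psi_*\Theta_W=\Theta_U$ and $R^1\psi_*\Theta_W=0$.
\end{lemma}

\begin{proof}
The vector fields on $U$ are spanned by the fields $z^m\cdot z_i\partial_i$ with $m\in N^\vee$ and $m+e_i\ge0$. The field $z_i\partial_i$ comes from the torus action and is regular on $W$. Every new vertex $v$ has coordinates in $(0,1)$, so the integer $\langle m,v\rangle$ exceeds $-1$. Hence $z^m$ has no pole along an exceptional divisor. As tangent sheaves are reflexive, the first claim follows.

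Let $D_w$ be the toric divisor of a vertex $w$ of the fan. We use the dual Euler sequence of a simplicial toric variety \cite[Theorem~8.1.6]{CLS},
\[0\longrightarrow\sO_W^{\oplus r}\longrightarrow\bigoplus_w\sO_W(D_w)\longrightarrow\Theta_W\longrightarrow0 .\]
Since $U$ is affine and toric singularities are rational, $H^2(W,\sO_W)=0$, and it suffices to show that $H^1(W,\sO_W(D_w))=0$. By \cite[Theorem~9.1.3]{CLS}, the part of weight $m$ of this group is the reduced cohomology $\widetilde H^0$ of the subcomplex of the fan spanned by the vertex set
\[S=\{u\mid\langle m,u\rangle<-\delta_{uw}\}.\]
This set consists of the vertices on which $m$ is negative, with at most one omitted. In (A), any two vertices are adjacent, so $\widetilde H^0=0$. In (B), the only non-adjacent pairs are the $\{e_i,v_i\}$, so $\widetilde H^0\ne0$ forces $S=\{e_i,v_i\}$ for some $i$. By \eqref{mid}, $m$ is then also negative on $v_{i+1}$ and on one of $e_{i-1},v_{i-1}$. So two vertices are omitted, a contradiction.
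\end{proof}

\begin{proof}[Proof of Proposition~\ref{resolution}]
Each $\psi$ is an isomorphism away from the singular point, so it can be performed on $Y$. By Lemma~\ref{toric} and the Leray spectral sequence, it preserves the vanishing of $H^1(\Theta)$. First modify the points of type $\frac13(1,1,1)$, $\frac17(1,2,4)$, $\frac19(1,4,7)$ and $\frac1{14}(1,9,11)$. This is crepant, since the new vertices have coordinate sum $1$. It leaves only the terminal singularities $\frac12(1,1,1)$ and $\frac13(1,1,2)$, and two further rounds of (A) resolve these.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{groups} and Section~\ref{sec:quot}, every quotient is biholomorphic to some $Y_i$, and all actions in Table~\ref{tab} are good. They also satisfy the other hypotheses. Indeed, none of the groups lies in $\SL(V)$. Their elliptic elements generate groups of the types in Lemma~\ref{types}, all of which meet the Reid--Tai criterion. Each group either contains $\om$ or is diagonal with characters satisfying $\chi_i\chi_j\ne1$ for all $i,j$, so $(V\otimes V)^G=0$. This proves (1).

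The six matrix groups are pairwise non-conjugate over $\mathbb R$: the only isomorphic ones are $G_1$ and $G_2$, and they have two and four elliptic elements, respectively. So Propositions~\ref{affine}, \ref{cyclic} and \ref{G1}--\ref{G4} give $2+5+2+3+1=13$ biholomorphism classes, and they prove (3).

Next we count the singularities. The non-trivial elements of a stabilizer are elliptic. So for diagonal $G$ a stabilizer embeds into $\CC^*$, and for $G_4$ it meets $G_0$ inside $\langle\om\rangle$; in both cases it is cyclic. Elliptic elements of order $2,3,7,9,14$ have $64,27,7,3,1$ fixed points, respectively. This gives the following numbers of orbits.
\begin{itemize}
\item For $\ZZ_9$: three of order $9$, and $(27-3)/3=8$ of order $3$.
\item For $\ZZ_{14}$: one of order $14$, $(7-1)/2=3$ of order $7$, and $(64-1)/7=9$ of order $2$.
\item For $G_1,G_2,G_3$: each subgroup generated by an elliptic element contributes $81/|G|$. There are $0,1,1$ such subgroups of type $\frac13(1,1,1)$, and $1,1,3$ of type $\frac13(1,1,2)$.
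\item For $G_4$: the three cyclic subgroups of order $9$ give $9/3=3$ of order $9$, and there remain $(27-9)/9=2$ of order $3$.
\end{itemize}
Together with Proposition~\ref{cover}, this proves (2) and (5). Finally, $|G|K_{Y_i}$ is trivial, so every crepant modification of $Y_i$ has numerically trivial canonical divisor. Hence (4) follows from Proposition~\ref{resolution}.
\end{proof}

\begin{thebibliography}{Was97}

\bibitem[Arm68]{Arm} M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[BG20]{BG20} I.~Bauer and C.~Glei\ss ner, \emph{Fermat's cubic, Klein's quartic and rigid complex manifolds of Kodaira dimension one}, Doc. Math. \textbf{25} (2020), 1241--1262.

\bibitem[BG21]{BG21} I.~Bauer and C.~Glei\ss ner, \emph{Towards a classification of rigid product quotient varieties of Kodaira dimension 0}, arXiv:2101.06925.

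\bibitem[Cha86]{Cha} L.~S. Charlap, \emph{Bieberbach groups and flat manifolds}, Springer, 1986.

\bibitem[CLS11]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[DG22]{DG} A.~Demleitner and C.~Glei\ss ner, \emph{The classification of rigid hyperelliptic fourfolds}, arXiv:2201.08138.

\bibitem[Fav13]{Fav} F.~F. Favale, \emph{Calabi-Yau quotients with terminal singularities}, arXiv:1306.3555.

\bibitem[GK22]{GK22} C.~Glei\ss ner and J.~Kotonski, \emph{Crystallographic groups and Calabi-Yau 3-folds of type $\mathrm{III}_0$}, arXiv:2204.01414.

\bibitem[GK25]{GK25} C.~Glei\ss ner and J.~Kotonski, \emph{The classification of rigid torus quotients with canonical singularities in dimension three}, Rend. Lincei Mat. Appl. \textbf{36} (2025), 315--352; arXiv:2409.01050.

\bibitem[Kot25]{Kot} J.~Kotonski, \emph{On the classification of rigid three-dimensional torus quotients with canonical singularities}, dissertation, Universit\"at Bayreuth, 2025.

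\bibitem[OS01]{OS} K.~Oguiso and J.~Sakurai, \emph{Calabi-Yau threefolds of quotient type}, Asian J. Math. \textbf{5} (2001), 43--77.

\bibitem[Rei87]{Rei} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part~1 (1987), 345--414.

\bibitem[RY87]{RY} S.-S. Roan and S.-T. Yau, \emph{On Ricci flat 3-fold}, Acta Math. Sinica (N.S.) \textbf{3} (1987), 256--288.

\bibitem[Sch71]{Sch} M.~Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971), 17--26.

\bibitem[UY76]{UY} K.~Uchida and H.~Yoshihara, \emph{Discontinuous groups of affine transformations of $\CC^3$}, T\^ohoku Math. J. \textbf{28} (1976), 89--94.

\bibitem[Was97]{Was} L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
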